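\documentclass{amsart}
\usepackage{amssymb}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{innerproblem}{Problem}
\newenvironment{problem}[1]{\renewcommand\theinnerproblem{#1}\innerproblem}{\endinnerproblem}
\numberwithin{equation}{section}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\sn}{sn}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Zolotarev's problem for three or more sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zolotarev's fourth problem asks how well a rational function can approximate two constants on two disjoint sets. We consider any number of constants on sets of any shape. We show that the least degree needed for accuracy $\eps$ is $\frac{\kappa}{2}\log\frac1\eps+O(1+\kappa)$, where $\kappa$ is the energy of an optimal partition of the Riemann sphere. The implied constant depends only on the prescribed values and on the number of connected components. On arcs of the unit circle, the same formula holds for approximants of unit modulus.
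\end{abstract}

\maketitle

\section{Introduction}

In 1877, Zolotarev found the best rational approximant of $\sign(x)$ on two real intervals~\cite{Z}. Gawlik and Nakatsukasa~\cite{GN} found the best unimodular approximants of $\sqrt z$ on an arc of the unit circle and of $\sign(z)$ on two opposite arcs, calling these problems Z5 and Z6. Such functions are used to split the spectrum of a matrix in two~\cite{NF}, to bound singular values~\cite{BT}, and to design filters~\cite{Bo,BG}. Much of their usefulness comes from error bounds that remain sharp as the sets approach one another.

For two general sets $E_1,E_2$, the sign problem is equivalent to making a rational function small on $E_1$ and large on $E_2$~\cite{IT,TW}. This is a matter of placing zeros and poles, and Gonchar~\cite{G} showed that the $n$th root of the error is governed by the condenser capacity $\capa(E_1,E_2)$. Rubin, Townsend, and Wilber~\cite{RTW}, refining a construction of Ganelius, obtained the exact order of the error for two Jordan domains of bounded rotation.

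In this paper, we ask what happens when three or more values are prescribed. The equivalence above is then lost, because a rational function is determined up to a factor by the preimages of two values. The Gonchar--Stahl $\rho^2$ theorem~\cite{GR,R,BSY} does not apply either, since it concerns branch cuts that do not separate the plane. Buslaev~\cite{Bu1,Bu2} has treated separating cuts for Pad\'e approximants of multivalued functions at finitely many points. To our knowledge, even the $n$th root rate of best approximation has not been determined for three general sets. We determine the order of the error itself, with constants that are independent of the shapes and positions of the sets.

Here is the setting. Let $k\ge2$, let $E_1,\dots,E_k$ be disjoint nonempty compact subsets of the Riemann sphere $\Ch$, and let $c_1,\dots,c_k\in\C$ be distinct. We put
\[
E=E_1\cup\dots\cup E_k,\qquad f=c_j \text{ on } E_j,\qquad \delta=\tfrac12\min_{i\ne j}|c_i-c_j|.
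\]
We write $N$ for the number of connected components of $E$, and $\mathcal R_{n,n}$ for the rational functions of degree at most $n$. Zeros, poles, and critical points are counted with multiplicity. Continuing the numbering of~\cite{GN}, we study the following problems.

\begin{problem}{Z7}\label{Z7}
Given $\eps>0$, find the least $n$ for which some $r\in\mathcal R_{n,n}$ satisfies
\[
\max_{z\in E}|r(z)-f(z)|\le\eps.
\]
\end{problem}

\begin{problem}{Z8}\label{Z8}
Suppose that $E$ and $c_1,\dots,c_k$ lie on the unit circle. Given $\eps>0$, find the least $n$ for which some $r\in\mathcal R_{n,n}$ with $|r(z)|=1$ on $|z|=1$ satisfies
\[
\max_{z\in E}\left|\arg\left(\frac{r(z)}{f(z)}\right)\right|\le\eps.
\]
\end{problem}

In Section~\ref{sec:solutions} we solve both problems up to an additive term that stays bounded as $\eps\downarrow0$. We do not obtain closed formulas for the best approximants. In Section~\ref{sec:properties} we study the capacity that appears in the answer, discuss composition, and extend the $n$th root rate to arbitrary compact sets and piecewise entire functions.

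\section{Solutions}\label{sec:solutions}

Call a $k$-tuple of nonnegative Lipschitz functions $u_1,\dots,u_k$ on $\Ch$ \emph{admissible} if $u_j=1$ near $E_j$ and $u_iu_j=0$ for $i\ne j$. Define
\begin{equation}\label{kappa}
\kappa=\kappa(E_1,\dots,E_k)=\inf\frac1{2\pi}\sum_{j=1}^k\iint|\nabla u_j|^2\,dx\,dy,
\end{equation}
the infimum being over admissible tuples. In other words, we divide the sphere into $k$ cells, one around each $E_j$, so as to minimize the total capacity of the sets relative to their cells. Energies of this kind are familiar from harmonic maps into trees and from segregation problems~\cite{GS,CTV}. When $k=2$, we have $\kappa=4\capa(E_1,E_2)$; see Proposition~\ref{prop:cap}.

We say that $f$ is \emph{symmetric} if $E$ is invariant under conjugation and $f(\bar z)=\overline{f(z)}$.

\begin{theorem}\label{thm:main}
Let $N<\infty$. There is a constant $A\ge\max_j|c_j|$, depending only on $N$ and $c_1,\dots,c_k$, such that the solution $n(\eps)$ of Problem~\ref{Z7} satisfies
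\begin{equation}\label{main}
\frac\kappa2\log\frac\delta\eps-\frac{N-2}2\ \le\ n(\eps)\ \le\ \frac\kappa2\log\frac A\eps+5N,\qquad 0<\eps\le A.
\end{equation}
If $f$ is symmetric, the upper bound is achieved by a rational function with real coefficients. The solution of Problem~\ref{Z8} also satisfies~\eqref{main}.
\end{theorem}

\begin{remark}
Let $\eps_n=\inf_{r\in\mathcal R_{n,n}}\max_E|r-f|$. If $\kappa>0$, the theorem says that
\begin{equation}\label{errorform}
\delta\exp\left(-\frac{2n+N-2}{\kappa}\right)\le\eps_n\le A\exp\left(-\frac{2n-10N}{\kappa}\right),\qquad n\ge0.
\end{equation}
Thus $\eps_n$ has exact order $e^{-2n/\kappa}$ for fixed sets. The components of $E$ may be arbitrary continua, and they may separate the plane or nearly touch. We have not tried to optimize $A$ or the term $10N$. The term $N-2$ is best possible (Remark~\ref{rem:sharp}).
\end{remark}

For the upper bound we pass through meromorphic approximation, as Parfenov~\cite{Pa} and Prokhorov~\cite{Pr} did in their work on $n$th root rates. Call $E$ \emph{smooth} if it is a union of $N$ disjoint closed Jordan domains with analytic boundaries. In that case let $\Omega=\Ch\setminus E$, and let $\Gamma=\partial E$ be oriented with $E$ on its left. Let $\mathcal M_n$ be the set of meromorphic functions on $\Omega$ that have at most $n$ poles and are bounded near $\Gamma$. If $f$ is symmetric, we admit only symmetric functions to $\mathcal M_n$. Put
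\[
\sigma_n=\inf_{g\in\mathcal M_n}\|g-f\|_{L^\infty(\Gamma)}.
\]
Throughout this section, $C$ denotes positive constants that depend only on $N$ and $c_1,\dots,c_k$. The thresholds $\sigma^*$ and $\sigma^{**}$ below have the same dependence. The proof of Theorem~\ref{thm:main} rests on two results.

\begin{theorem}\label{thm:mero}
Let $E$ be smooth. Then $\sigma_n$ is positive and is attained by a function $g$ that is meromorphic near $\overline\Omega$ and satisfies $|g-f|=\sigma_n$ on $\Gamma$. If $g$ has $m$ poles in $\Omega$, the total winding number $W$ of $g-f$ along $\Gamma$ satisfies
\begin{equation}\label{winding}
W\ge m+n+2-N.
\end{equation}
Furthermore,
\begin{equation}\label{merobound}
\sigma_n\le C\exp\left(-\frac{2(n-3N+6)}\kappa\right).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:transfer}
There is a $\sigma^{**}>0$ with the following property. If $E$ is smooth and $\sigma_n\le\sigma^{**}$, then some rational function $r$ of degree at most $n+2N-2$ satisfies $\max_E|r-f|\le C\sigma_n$. If $f$ is symmetric, $r$ can be taken real.
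\end{theorem}

The idea is that the Riemann--Hurwitz formula bounds the winding number from above by $2m+N-2$, which nearly matches~\eqref{winding}. This leaves $g$ with only a bounded number of critical points away from $E$, however large $n$ is. It also forces all but a bounded number of the sheets of $g$ to join two different sets $E_i,E_j$. The second fact gives~\eqref{merobound}, and the first gives Theorem~\ref{thm:transfer}.

We will use the polynomial
\[
P(w)=\prod_{j=1}^k(w-c_j).
\]
Fix $0<t_0<R_0$ such that all critical values of $P$ lie in $t_0<|\zeta|<R_0$. For $t\le t_0$, the set $\{|P|<t\}$ consists of $k$ analytic Jordan domains with disjoint closures, one around each $c_j$. On the $j$th of them, $P$ is univalent and $|P(w)|$ is comparable to $|w-c_j|$.

\subsection{A counting lemma}

Let $\Delta_1,\dots,\Delta_k$ be bounded analytic Jordan domains with disjoint closures and union $\Delta$. Let $g$ be meromorphic on $\Ch\setminus E$, with values in $\Delta_j$ near $E_j$. Let $U$ be the union of those components of the open set $E\cup g^{-1}(\Delta)$ that meet $E$, and let $X=\Ch\setminus\overline U$. Write $N_U$ and $N_X$ for the numbers of components of $U$ and $X$. Note that $2\le N_U\le N$ and that all poles of $g$ lie in $X$.

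\begin{lemma}\label{lem:count}
Suppose that $g$ has no critical point on $\partial U$. Then $\partial U$ consists of $b=N_U+N_X-1$ disjoint analytic Jordan curves, each of which $g$ maps onto some $\partial\Delta_j$ as a covering, and $N_X\ge1$. If $d$ is the sum of the degrees of these coverings, and $g$ has $m$ poles and $R$ critical points in $X$, then
\begin{equation}\label{RH}
d+R+N_X=2m+N_U-1.
\end{equation}
\end{lemma}

\begin{proof}
The compact set $\partial U$ is disjoint from $E$ and is mapped into $\partial\Delta$. Locally it is an analytic arc with $U$ on one side and $X$ on the other. It is therefore a union of $b$ curves as described, and these cut the sphere into $b+1=N_U+N_X$ regions.

Let the $l$th curve cover $\partial\Delta_j$ with degree $d_l$. Attach a disk to $X$ along this curve, and extend $g$ to a covering of $\Delta_j$ by the disk, branched at one point with local degree $d_l$. We obtain a branched covering of $\Ch$ by $N_X$ spheres, of total degree $m$. The Riemann--Hurwitz formula gives $2m-2N_X=R+d-b$, which is~\eqref{RH}.
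\end{proof}

\subsection{Proof of Theorem~\ref{thm:mero}}

Write $\sigma=\sigma_n$. The problem is invariant under M\"obius transformations of $z$, so we may take $\Omega$ to be bounded. (Conjugation then becomes reflection in some circle.) Steps 1--3 adapt the classical duality method of Rogosinski and Shapiro~\cite{RS}. Their conclusion is in the spirit of the Adamyan--Arov--Krein theory~\cite{AAK}.

\medskip
\paragraph{\textbf{Step 1} (Existence).}
Take $g_i\in\mathcal M_n$ with errors tending to $\sigma$. Let $G_i$ be the sum of the Green functions of $\Omega$ with poles at the poles of $g_i$. For $\sigma'>\sigma$, let $h_j$ be harmonic in $\Omega$ with boundary values $\log(\sigma'+|f-c_j|)$. By the maximum principle,
\[
\log|g_i-c_j|\le G_i+h_j
\]
for large $i$. Pass to a subsequence along which the poles converge in $\overline\Omega$. Green functions whose poles tend to $\Gamma$ tend to zero locally uniformly, so $G_i\to G$, a sum of at most $n$ Green functions. A further subsequence of $g_i$ converges off the poles of $G$ to a function $g$ with $\log|g-c_j|\le G+h_j$ for all $j$ and all $\sigma'>\sigma$. Hence $g\in\mathcal M_n$ has error $\sigma$. If $\sigma$ were zero, $g$ would be identically equal to both $c_1$ and $c_2$. Thus $\sigma>0$.

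\medskip
\paragraph{\textbf{Step 2} (Linearization).}
Choose a point $z_0\in\Omega$ that is not a pole of $g$. In the symmetric case choose it on the circle of symmetry, which meets $\Omega$ because $\Omega$ is connected. Let $q$ be the monic polynomial whose zeros are the $m$ poles of $g$, and put
\[
q_1=(z-z_0)^{n-m}q,\qquad V=\frac{1}{qq_1}H^\infty(\Omega).
\]
Then $g\in V$. We claim that the distance from $f$ to $V$ in $L^\infty(\Gamma)$ is $\sigma$.

If not, there is a $u\in V$ with $\|g+u-f\|<\sigma$. By Hermite interpolation, there is a function $v$, holomorphic near $\overline\Omega$, such that $v-1/g$ vanishes at the zeros of $q^2$. In the symmetric case we symmetrize $u$ and $v$. For small $t>0$ consider
\[
g_t=g+\frac{tu}{1-tuv}=\frac{q_1g+tq_1u(1-gv)}{q_1-tq_1uv}.
\]
Both $v$ and $1-gv$ are divisible by $q$, so the last numerator and denominator are holomorphic in $\Omega$. By Rouch\'e's theorem the denominator has $n$ zeros there. Thus $g_t\in\mathcal M_n$. But $g_t=g+tu+O(t^2)$ on $\Gamma$, so $\|g_t-f\|<\sigma$ for small $t$, by convexity of the norm. This contradiction proves the claim.

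\medskip
\paragraph{\textbf{Step 3} (The winding number).}
By the Hahn--Banach theorem, there is a measure $\nu$ of norm one on $\Gamma$ with $\int f\,d\nu\ge\sigma$ that annihilates every member of $V$ continuous up to $\Gamma$. The F.~and M.~Riesz theorem for finitely connected domains~\cite[Chapter 4]{F} shows that $d\nu=\varphi\,dz$ with $\varphi\in qq_1H^1(\Omega)$. In particular $\int g\,d\nu=0$, so
\[
\sigma\le\int_\Gamma(f-g)\varphi\,dz\le\sigma.
\]
Since $\varphi\ne0$ almost everywhere, we conclude that $|f-g|=\sigma$ and $(f-g)\varphi\,dz\ge0$ almost everywhere on $\Gamma$.

Take a local conformal coordinate $x$ in which $\Gamma$ is a real segment, and write $\varphi\,dz=\psi\,dx$. The function $Q=(f-g)\psi$ is locally of class $H^1$ and is real on the segment, so it extends analytically across it. On the segment we also have $(f-g)Q=(f-g)\overline Q=\sigma^2\overline\psi$. By Morera's theorem, $(f-g)Q$ and $\sigma^2\overline{\psi(\bar x)}$ continue one another. Hence $\varphi$ extends analytically and $g$ meromorphically. Since $|f-g|=\sigma$, there is no pole on $\Gamma$.

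Now traverse $\Gamma$ with $\Omega$ on the left. The argument of $(f-g)\varphi\,dz$ is constant. The factors $f-g$ and $dz$ wind $-W$ and $2-N$ times, respectively. The zeros of $\varphi$ on $\Gamma$ have even order, and $\varphi$ winds once for each zero in $\Omega$ and once for each pair of zeros on $\Gamma$. It has at least $m+n$ zeros in $\Omega$, and~\eqref{winding} follows.

\medskip
\paragraph{\textbf{Step 4} (Length and area).}
We show that there are constants $C_1\ge\sigma^*>0$ such that
\begin{equation}\label{apriori}
\sigma_n<\sigma^*\quad\Longrightarrow\quad\sigma_n\le C_1\exp\left(-\frac{2(n-3N+6)}\kappa\right).
\end{equation}
Choose $\sigma^*$ so small that, for $\sigma<\sigma^*$, the disks $D_j=\{|w-c_j|\le\sigma\}$ lie in $\{|P|<t_0\}$ and have convex images under $P$. Over $\Ch\setminus\bigcup_jD_j$, the map $g$ is proper and has degree $m$.

Let $\theta\in(0,2\pi)$. We discard the finitely many $\theta$ for which the ray $\arg\zeta=\theta$ or the circle $|\zeta|=R_0e^\theta$ contains a finite nonzero critical value of $P$ or of $P\circ g|_{\overline\Omega}$. The preimage under $P$ of the segment from $0$ to $R_0e^{\theta+i\theta}$ consists of $k$ disjoint arcs. They join the points $c_j$ to the Jordan curve $|P|=R_0e^\theta$ and divide that curve into $k$ pieces. Take the union of the arcs and $k-1$ of the pieces, and delete the disks $D_j$. The result is a tree $S_\theta$ with $k$ legs, the $j$th of which ends at a point $w_j\in\partial D_j$. Its preimage under $g$ consists of $m$ disjoint copies of $S_\theta$.

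Call a point $z\in\Gamma\cap E_j$ \emph{marked} if $g(z)=w_j$ and $\arg(g-c_j)$ is increasing along $\Gamma$ at $z$. There are at least $W$ marked points. Near each of them, $g$ is conformal and maps $\Omega$ to the outside of $D_j$. So each marked point is the end of exactly one leg of one copy of $S_\theta$.

Form a bipartite graph whose vertices are the $N$ components of $E$ and the $m$ copies, with an edge for each marked point. This graph is planar. It is simple, because different legs of a copy cannot end on the same $E_j$. If $m_3\ge1$ copies have degree at least three, Euler's formula shows that they carry at most $2(m_3+N)-4$ edges. In every case, therefore,
\[
\sum_{\text{copies}}(\deg-2)^+\le2N-4.
\]
Let $m_2$ be the number of copies of degree at least two. Counting edges gives $W\le m+m_2+2N-4$, so by~\eqref{winding},
\[
m_2\ge n-3N+6.
\]

Each of these $m_2$ copies contains a path joining two different sets $E_i$ and $E_j$. In the metric $|d\log P(g)|$, its two legs have length at most $\log(C/\sigma)$ each, and the rest has length at most $2\pi k$. Its total length is thus at most $\Lambda=2\log(C_1/\sigma)$ for a suitable $C_1\ge\sigma^*$.

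Let $(u_j)$ be admissible and let $u=\sum_ju_j$, so that $|\nabla u|^2=\sum_j|\nabla u_j|^2$ almost everywhere. Along each path, $u$ goes from $1$ to $0$ and back to $1$. By the Cauchy--Schwarz inequality, the integral of the squared tangential derivative of $u$ along the path is at least $4/\Lambda$. In the local coordinates $x+iy=\log P(g)$, the legs lie on the lines $y=\theta$ (mod $2\pi$) and contribute $u_x^2$. The remaining parts lie on $x=\log R_0+\theta$ and contribute $u_y^2$. Summing over the paths and integrating in $\theta$, we obtain
\[
\iint_\Omega|\nabla u|^2\ge 2\pi(n-3N+6)\frac4\Lambda.
\]
Hence $\kappa\log(C_1/\sigma)\ge2(n-3N+6)$, which is~\eqref{apriori}.

\medskip
\paragraph{\textbf{Step 5} (Continuity).}
Let $\beta$ be the upper bound in~\eqref{apriori}. If $\beta\ge\sigma^*$, then~\eqref{merobound} follows from $\sigma_n\le\max_j|c_j|$. Suppose that $\beta<\sigma^*$. Then $n>3N-6$, so $n\ge N-1$.

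Parametrize each component of $E$ conformally by the closed unit disk, respecting the symmetry if there is one. For $0<\tau\le1$, let $E^\tau$ be the union of the images of the disk of radius $\tau$, and let $\sigma_n(\tau)$ be the corresponding error. Shrinking $E$ does not increase $\kappa$, so~\eqref{apriori} gives
\[
\{\tau:\sigma_n(\tau)<\sigma^*\}=\{\tau:\sigma_n(\tau)\le\beta\}.
\]
This set contains all small $\tau$: interpolate $f$ at the $N$ centers by a rational function with one pole, of order at most $N-1$, at $z_0$. It is open in $(0,1]$, because the extremal functions extend across the boundary. It is closed in $(0,1]$ by the argument of Step 1, since Green functions and harmonic measures converge locally uniformly when $\tau_i\to\tau>0$. So it contains $\tau=1$. This completes the proof of Theorem~\ref{thm:mero}.

\subsection{Proof of Theorem~\ref{thm:transfer}}

The usual way to obtain a rational function from $g$ is to take a Cauchy integral, as in~\cite{RTW}, but the norm of that operation depends on the geometry. We use duality and the following conformally invariant estimate instead. The device of producing a Carleson measure from a bounded subharmonic function is borrowed from Wolff's proof of the corona theorem~\cite[Chapter VIII]{Ga}.

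\begin{lemma}\label{lem:collar}
Let $D\subset\Ch$ be an analytic Jordan domain and $F\subset D$ a closed Jordan domain. Let $s$ be harmonic in $D\setminus F$, with boundary values $0$ on $\partial F$ and $H\ge2$ on $\partial D$. Let $\eta=\varphi\,dz$ be a locally integrable form on $D$ that is holomorphic in $D\setminus F$ and continuous up to $\partial D$. Suppose that the distribution $d\eta$ is a finite measure on $D$. Then
\[
\int_{\{s=1\}}|\eta|\le C_0H\left(\|d\eta\|+\int_{\partial D}|\eta|\right),
\]
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
We may assume that $D$ is the unit disk. Put $\gamma=\{s=1\}$, $\lambda=|\nabla s|$, and $G(z,\zeta)=\log|(1-\bar\zeta z)/(z-\zeta)|$. The function $(s-1)^+$, extended by zero to $F$, is subharmonic and lies between $0$ and $H$. Its Laplacian is the measure $\lambda|dz|$ on $\gamma$. By the Riesz representation,
\begin{equation}\label{green}
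\int_\gamma G(z,\zeta)\lambda(z)\,|dz|\le2\pi H,\qquad\zeta\in D.
\end{equation}
The strip $0<\operatorname{Re}x<H$ covers $D\setminus F$, with $s=\operatorname{Re}x$. So for each $z\in\gamma$ there is a holomorphic map $\psi$ of the unit disk into $D\setminus F$ with $\psi(0)=z$ and $|\psi'(0)|=1/\lambda(z)$. The Schwarz--Pick lemma for $\psi$ and Harnack's inequality for $G(\psi(\cdot),\zeta)$ give
\begin{equation}\label{harnack}
(1-|z|^2)\lambda(z)\ge1,\qquad|\nabla_zG(z,\zeta)|\le2\lambda(z)G(z,\zeta)\quad(\zeta\in F).
\end{equation}
Since $2G(z,\zeta)\ge(1-|z|^2)(1-|\zeta|^2)/|1-\bar\zeta z|^2$, the first inequality and~\eqref{green} imply
\[
\sup_{\zeta\in D}\int_\gamma\frac{1-|\zeta|^2}{|1-\bar\zeta z|^2}\,|dz|\le4\pi H.
\]
By Carleson's embedding theorem~\cite[Theorem II.3.9 and Lemma VI.3.3]{Ga}, there is an absolute constant $C_0'$ such that
\begin{equation}\label{carleson}
\int_\gamma|h|\,|dz|\le C_0'H\int_{\partial D}|h|\,|dz|,\qquad h\in H^1(D).
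\end{equation}

Write $d\eta=2\pi i\nu$, so that $\nu$ is supported in $F$ and $\partial\varphi/\partial\bar z=\pi\nu$. By Weyl's lemma,
\[
\varphi(z)=h(z)+\int\left(\frac1{z-\zeta}+\frac{\bar\zeta}{1-\bar\zeta z}\right)d\nu(\zeta),
\]
with $h$ holomorphic in $D$ and continuous on $\overline D$. The kernel has modulus $|\nabla_zG(z,\zeta)|$. The integral of this modulus over $\gamma$ is at most $4\pi H$, by~\eqref{green} and~\eqref{harnack}, and its integral over $\partial D$ is $2\pi$. Thus $\int_{\partial D}|h|\,|dz|\le\int_{\partial D}|\eta|+2\pi\|\nu\|$, and the lemma follows from~\eqref{carleson}.
\end{proof}

Now let $g$ be the function of Theorem~\ref{thm:mero}, and let $\sigma=\sigma_n$. Fix $L\ge3$, depending only on $N$ and $k$, such that
\begin{equation}\label{L}
(3NC_0L)^2e^{-(L-2)/k}\le\tfrac12.
\end{equation}

\medskip
\paragraph{\textbf{Step 1} (Annuli without critical points).}
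For $C\sigma\le t\le t_0$, the set $\Delta=\{|P|<t\}$ contains the disks $|w-c_j|\le\sigma$. Let $U(t)$ and $X(t)$ be the corresponding sets in Lemma~\ref{lem:count}. Whenever the lemma applies, the argument principle for $g-f$ in $U(t)\setminus E$ gives $d\ge W$. (We extend $f$ to be constant on each component of $U(t)$.) As $W\ge2m+2-N$, equation~\eqref{RH} yields
\begin{equation}\label{few}
R+N_X\le2N-3,\qquad b\le3N-4.
\end{equation}

Choose a level $t_1$, comparable to $\sigma$, at which the lemma applies. Then $g$ has at most $2N-4$ critical points in $X(t_1)$. By the pigeonhole principle, there is an $a$ with
\[
t_1<a\le t_1e^{2N(L+1)}
\]
such that $|P(g)|\notin[a,ae^L]$ at each of them. We choose $\sigma^{**}$ small enough that $ae^L\le t_0$. The compact set $\{z\in X(t_1):a\le|P(g)|\le ae^L\}$ is then an unbranched covering of a closed annulus under $P\circ g$, so its components are closed annuli. Let $Y_1,\dots,Y_b$ be those attached to the $b\le3N$ curves of $\partial U(a)$. On their union, define
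\[
s=\log\bigl(|P(g)|/a\bigr)\in[0,L].
\]
For $0<x\le L$, let $\gamma_l(x)$ be the curve $\{s=x\}$ in $Y_l$, and let $\gamma(x)=\bigcup_l\gamma_l(x)$. Let $U_x$ be the union of $U(a)$ and $\{s<x\}$, and let $X_x=\Ch\setminus\overline{U_x}$. The common boundary of $U_x$ and $X_x$ is $\gamma(x)$.

\medskip
\paragraph{\textbf{Step 2} (A Blaschke product).}
There is a function $B$, holomorphic near $\overline{X_1}$ and unimodular on $\gamma(1)$, whose zeros are the poles of $g$ and at most $N-1$ further points. This is a standard correction of periods (compare~\cite{W}), and we recall the proof.

Consider a component of $X_1$ with $p+1$ boundary curves. Let $h=(h_1,\dots,h_p)$ be the harmonic measures of the first $p$ of them. A function with unimodular boundary values and zeros $z_i$ exists precisely when $\sum_ih(z_i)\in\mathbb Z^p$. Let $p$ additional points move independently, the $l$th along a path from the last curve to the $l$th. The sum of their vectors $h$ defines a self-map of the torus $\mathbb R^p/\mathbb Z^p$. This map is homotopic to the identity, hence onto, so the condition can be met. Additional points that fall on the boundary are omitted. Summing $p$ over the components gives $b-N_X=N_U-1\le N-1$.

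The function $P(g)B^k$ is holomorphic in $X_1$ and has modulus $ae$ on $\gamma(1)$. By the maximum principle,
\begin{equation}\label{Bsmall}
|B|\le e^{-(L-2)/k}\quad\text{on }\gamma(L-1).
\end{equation}

\medskip
\paragraph{\textbf{Step 3} (Duality).}
Let $\mathcal V$ be the linear space of rational functions whose poles are among the zeros of $B$. Choose the coordinate $z$ so that $\infty\in X_L$ and $B(\infty)\ne0$. Let $\mu$ be a measure on $E$ of norm one that annihilates $\mathcal V$, and put
\[
\omega=\left(\int\frac{d\mu(\zeta)}{z-\zeta}\right)dz,\qquad M(x)=\int_{\gamma(x)}|\omega|.
\]
Then $d\omega=2\pi i\mu$. Since $\mu$ annihilates $\mathcal V$, which contains the constants, $\omega$ is holomorphic on all of $\Ch\setminus E$ and vanishes at the zeros of $B$. In particular, $g\omega$ is holomorphic on $\overline{X_1}$. Stokes's theorem in $U_1$ and in $X_1$ gives
\begin{equation}\label{dual}
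\left|\int f\,d\mu\right|=\frac1{2\pi}\left|\int_{\gamma(1)}(f-g)\,\omega\right|\le CaM(1)\le C\sigma M(1).
\end{equation}

To bound $M(1)$, we apply Lemma~\ref{lem:collar} to each annulus twice, once in each direction. In both applications we cut off a form along a family of curves. This adds to its differential a measure on those curves, whose total variation is the integral of the modulus of the form.

First take the part $0<s<L-1$ of $Y_l$. Let $D$ be the side of $\gamma_l(L-1)$ that contains it, and let $F$ be the rest of $D$. Let $\eta$ equal $\omega$ on $U_{L-1}$ and zero elsewhere. Both $E$ and the other curves of $\gamma(L-1)$ are disjoint from $Y_l$, so the lemma applies with $H=L-1$. Summing over $l$, we get
\begin{equation}\label{inner}
M(1)\le3NC_0L\bigl(2\pi+M(L-1)\bigr).
\end{equation}

Next take the part $1<s<L$ of $Y_l$. Let $D$ be the side of $\gamma_l(1)$ that contains it, and use the harmonic function $L-s$. Let $\eta$ equal $\omega/B$ on $X_1$ and zero elsewhere. Since $\omega/B$ is holomorphic on $\overline{X_1}$ and $|B|=1$ on $\gamma(1)$, the lemma gives $\int_{\gamma_l(L-1)}|\omega/B|\le C_0LM(1)$. By~\eqref{Bsmall},
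\begin{equation}\label{outer}
M(L-1)\le3NC_0Le^{-(L-2)/k}M(1).
\end{equation}

Together, \eqref{L}, \eqref{inner}, and \eqref{outer} give $M(1)\le12\pi NC_0L$. By~\eqref{dual} and the Hahn--Banach theorem, some $r\in\mathcal V$ satisfies $\max_E|r-f|\le C\sigma$. Its degree is at most $m+N-1$. In the symmetric case we return to the original coordinate and replace $r$ by $\frac12\bigl(r(z)+\overline{r(\bar z)}\bigr)$. The poles of $g$ are symmetric, so this adds at most $N-1$ poles. Theorem~\ref{thm:transfer} is proved.

\subsection{Proof of Theorem~\ref{thm:main}}

We begin with the lower bound, for which we may assume $\eps<\delta$. Suppose that $r\in\mathcal R_{n,n}$ has error at most $\eps$. Choose $\eps<\eps'<t<\delta$ so that the circles $|w-c_j|=t$ contain no critical value of $r$. Apply Lemma~\ref{lem:count} to $r$ and the disks $\Delta_j$ that they bound. It gives $d\le2n+N-2$. Define
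\[
u_j=\frac{\log t-\log\max(|r-c_j|,\eps')}{\log(t/\eps')}\quad\text{on }U\cap r^{-1}(\Delta_j),
\]
and $u_j=0$ elsewhere. This tuple is admissible. The maps $r\colon U\cap r^{-1}(\Delta_j)\to\Delta_j$ are proper, and their degrees add up to $d$. Changing variables in~\eqref{kappa}, we find
\[
\kappa\le\frac d{\log(t/\eps')}\le\frac{2n+N-2}{\log(t/\eps')}.
\]
Letting $t\uparrow\delta$ and $\eps'\downarrow\eps$ proves the lower bound.

For the upper bound, first let $E$ be smooth. If $\eps\ge\max_j|c_j|$, we take $r=0$. Otherwise, put $n=\lceil\frac\kappa2\log(A_0/\eps)\rceil+3N-6$, where $A_0$ is a large constant. By~\eqref{merobound}, $\sigma_n\le C\eps/A_0\le\sigma^{**}$. Theorem~\ref{thm:transfer} now provides an approximant with error at most $\eps$ and degree at most
\begin{equation}\label{smoothdegree}
\frac\kappa2\log\frac{A_0}\eps+5(N-1).
\end{equation}
We may choose one $A_0$ that also serves for fewer components and for every subset of the values $c_j$.

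Now let $E$ be general, and let $(u_j)$ be admissible with energy $\kappa'$ in~\eqref{kappa}. Choose a compact neighborhood $E'$ of $E$ that lies in the interior of $\bigcup_j\{u_j=1\}$ and is bounded by finitely many disjoint analytic curves. For instance, take a regular sublevel set of a real-analytic approximation to the distance from $E$. After discarding components that miss $E$, at most $N$ remain. Extend $f$ to be constant on each of them.

Let $\Omega_\alpha$ be the components of $\Ch\setminus E'$, and let $\Omega_\alpha$ have $N_\alpha$ boundary curves. The components of $E'$ and the domains $\Omega_\alpha$ are the vertices of a tree whose edges are the boundary curves. Hence $\sum_\alpha(N_\alpha-1)\le N-1$. Each set $\Ch\setminus\Omega_\alpha$ is smooth. Let $f_\alpha$ be the locally constant function on it that agrees with $f$ on $\partial\Omega_\alpha$. Between two components of $E'$ adjacent to $\Omega_\alpha$, the functions $f$ and $f_\alpha$ change by the same amount, while the other $f_{\alpha'}$ do not change. So $f-\sum_\alpha f_\alpha$ is constant on $E'$.

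At most $N-1$ of the $f_\alpha$ are nonconstant. Restricting $(u_j)$ to each $\Omega_\alpha$ and extending by constants shows that their capacities satisfy $\sum_\alpha\kappa_\alpha\le\kappa'$. Approximate each of them to accuracy $\eps/N$ using~\eqref{smoothdegree}, and add. This gives
\[
n(\eps)\le\frac{\kappa'}2\log\frac{NA_0}\eps+5(N-1),
\]
and we let $\kappa'\downarrow\kappa$. If $f$ is symmetric, we choose $E'$ symmetric. We use a real approximant when $\Omega_\alpha$ is symmetric, and conjugate approximants for conjugate domains. The sum is then real.

Finally, consider Problem~\ref{Z8}. The lower bound follows from $|r-f|\le|\arg(r/f)|$. For the upper bound, take a M\"obius map $T$ of the unit circle onto $\mathbb R\cup\{\infty\}$ with every $T(c_j)$ finite. Then $T\circ f\circ T^{-1}$ is symmetric on $T(E)$, and $\kappa$ is unchanged. If $\tilde r$ is a real approximant to this function, then $T^{-1}\circ\tilde r\circ T$ has the same degree and is unimodular on the circle. Since $T^{-1}$ is Lipschitz from $\mathbb R$ to the circle with its arclength metric, the upper bound holds after enlarging $A$. \qed

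\section{Properties of the Solutions}\label{sec:properties}

In this section we evaluate $\kappa$ in examples, examine composition, and relate Theorem~\ref{thm:main} to the $\rho^2$ theorem. We no longer assume that $N$ is finite.

\subsection{Capacity}

Recall that $\capa(E,F)$ is the infimum of $\frac1{2\pi}\iint|\nabla h|^2$ over Lipschitz functions equal to $1$ near $E$ and to $0$ near $F$. These classical quantities determine $\kappa$ within a factor of two.

\begin{proposition}\label{prop:cap}
Let $\Sigma=\sum_j\capa(E_j,E\setminus E_j)$. Then
\[
\frac k{k-1}\Sigma\le\kappa\le2\Sigma.
\]
In particular, $\kappa=4\capa(E_1,E_2)$ when $k=2$.
\end{proposition}

\begin{proof}
If $(u_j)$ is admissible, then $h_j=u_j+(1-\sum_iu_i)/k$ equals $1$ near $E_j$ and $0$ near $E\setminus E_j$. Since $\sum_j|\nabla h_j|^2=\frac{k-1}k\sum_j|\nabla u_j|^2$, the first inequality follows.

For the second, enlarge the $E_j$ slightly to sets bounded by analytic curves. Let $h_j$ be their harmonic measures, extended by $1$ and $0$. As $\sum_jh_j=1$, the functions $u_j=(2h_j-1)^+$ are admissible. The flux of $h_j$ is the same through each of its regular level sets, so half of its energy lies in $\{h_j>1/2\}$. Thus $u_j$ has twice the energy of $h_j$. Now let the enlarged sets shrink to the $E_j$.
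\end{proof}

\begin{remark}\label{rem:sobolev}
The infimum~\eqref{kappa} is unchanged if we allow nonnegative quasicontinuous functions $u_j\in W^{1,2}(\Ch)$ with $u_iu_j=0$ for $i\ne j$ and $u_j=1$ quasi-everywhere on $E_j$. Indeed, a quasicontinuous $W^{1,2}$ function that vanishes quasi-everywhere on $E$ is a limit of smooth functions vanishing near $E$~\cite[Theorem 9.1.3]{AH}. So $u_j$ is a limit in $W^{1,2}$ of Lipschitz functions $w_j\ge0$ equal to $1$ near $E_j$ and to $0$ near $E\setminus E_j$. The admissible functions $(w_j-\sum_{i\ne j}w_i)^+$ have the same limit.
\end{remark}

For equally spaced arcs, the answer is a ratio of complete elliptic integrals $K(\ell)=\int_0^{\pi/2}(1-\ell^2\sin^2\theta)^{-1/2}\,d\theta$.

\begin{proposition}
Let $\Theta\in(0,\pi/2)$ and $E_j=\{e^{i\theta}:|\theta-2\pi j/k|\le2\Theta/k\}$. Then
\[
\kappa=\frac{2k\,K(\sin\Theta)}{\pi K(\cos\Theta)}.
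\]
\end{proposition}

\begin{proof}
The unit circle and the rays through the midpoints of the arcs cut the sphere into $2k$ pieces. Put $\ell=\cos\Theta$ and $\ell'=\sin\Theta$. After a rotation, $x=\frac12(z^{k/2}+z^{-k/2})$ maps each piece onto a half-plane, sending the adjacent halves of $E_j$ and $E_{j+1}$ to $[\ell,1]$ and $[-1,-\ell]$. The elliptic integral $\sn^{-1}(x/\ell,\ell)$ sends these intervals to the vertical sides of a rectangle of width $2K(\ell)$ and height $K(\ell')$. The function $u_j-u_{j+1}$ equals $\pm1$ on those sides, so the Dirichlet integral over the piece is at least $2K(\ell')/K(\ell)$. Linear functions on the rectangles give equality. Their positive and negative parts fit together by reflection, and Remark~\ref{rem:sobolev} applies.
\end{proof}

For $k=2$, the rate $e^{-2n/\kappa}$ agrees with the one obtained in~\cite{GN} from the explicit solution of Problem Z6.

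\subsection{Composition}

The solutions of Problems Z4 and Z6 have the property that composing best approximants of degrees $n$ and $m$ gives a best approximant of degree $mn$~\cite{NF,GN}. The second factor reduces a small error $\eta$ to $O(\eta^m)$. We now observe that this mechanism is confined to two values.

Let $E_1,\dots,E_k$ be disks of radius $\eta$ about fixed distinct points. As $\eta\downarrow0$, the equilibrium distribution of the condenser $(E_j,E\setminus E_j)$ puts charge $1$ on $E_j$ and charges tending to $-1/(k-1)$ on the other disks. So its capacity is asymptotic to $\frac{k-1}k/\log(1/\eta)$, and Proposition~\ref{prop:cap} gives
\begin{equation}\label{disks}
\kappa\ge\frac{k-o(1)}{\log(1/\eta)}.
\end{equation}
Center the disks at the values $c_j$. By~\eqref{errorform}, a rational function of fixed degree $m$ has error at least
\[
\eta^{(2m+k-2)/k+o(1)}
\]
on them. If $k\ge3$ and $m\ge2$, the exponent $(2m+k-2)/k$ is smaller than $m$. Yet by~\eqref{errorform}, on fixed sets with $N<\infty$ and $\kappa>0$, the error $\eps_{mn}$ is comparable to $\eps_n^m$ as $n\to\infty$. A refinement step that is valid on full disks about the $c_j$ therefore cannot keep pace with the best approximants.

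\begin{remark}\label{rem:sharp}
The same example shows that $N-2$ cannot be replaced by a smaller number in~\eqref{errorform}. Take a generic $r$ of degree $n\ge2$, with $N=k=2n-2$ simple critical points and distinct finite critical values $c_j$. On disks of radius $\eta$ about the critical points, $\eps_n=O(\eta^2)$. Since $2n+N-2=2N$, a lower bound with a smaller exponent would contradict~\eqref{disks}.
\end{remark}

\subsection{Connection with the $\rho^2$ theorem}

At the level of $n$th roots, neither the finiteness of $N$ nor the constancy of the pieces matters. The next theorem contains Gonchar's theorem~\cite{G} as the case of two constants. It is a version of the $\rho^2$ theorem in which the cut separates the plane.

\begin{theorem}\label{thm:root}
Let $E_1,\dots,E_k\subset\C$ be arbitrary disjoint nonempty compact sets, let $f_1,\dots,f_k$ be distinct entire functions, and let $f=f_j$ on $E_j$. Then
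\[
\lim_{n\to\infty}\eps_n^{1/n}=e^{-2/\kappa},
\]
where the right-hand side is zero if $\kappa=0$.
\end{theorem}

We use two published results. The first takes the place of Lemma~\ref{lem:count}. It originates in Eremenko and Sodin's proof of Nevanlinna's second main theorem~\cite{ES}, whose method we follow.

\begin{enumerate}
\item[(a)] (Eremenko, Fuglede, and Sodin~\cite{EFS}.) For finitely many differences of subharmonic functions in the plane, the Riesz charge of their minimum is the infimum of the Riesz charges of their pairwise minima.
\item[(b)] (Prokhorov~\cite{Pr}.) If $E,F\subset\Ch$ are disjoint compact sets and $f$ is holomorphic on the open set $\Ch\setminus F$, then
\[
\limsup_{n\to\infty}(\eps_1\eps_2\cdots\eps_n)^{1/n^2}\le e^{-1/\capa(E,F)}.
\]
\end{enumerate}

\begin{proof}
Let $t>0$, and suppose that $\max_E|f-p_n/q_n|\le e^{-tn}$ along a subsequence, where $p_n,q_n$ have degree at most $n$. We first show that $\kappa\le2/t$.

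Normalize the pair $p_n,q_n$ so that its largest coefficient has modulus one. Along a further subsequence,
\[
\tfrac1n\log\max(|p_n|,|q_n|)\to v,\qquad\tfrac1n\log|q_nf_j-p_n|\to v_j
\]
in $L^1_{\mathrm{loc}}(\C)$. Here $v$ is subharmonic, and $\Delta v$ has mass at most $2\pi$. Each $v_j$ is subharmonic, unless the sequence tends locally uniformly to $v_j\equiv-\infty$. For $i\ne j$, the linear map $(p,q)\mapsto(qf_i-p,qf_j-p)$ is invertible off a discrete set, so $\max(v_i,v_j)=v$. The limits agree quasi-everywhere with the pointwise upper limits, so $v_j\le v-t$ quasi-everywhere on $E_j$.

If some $v_j\equiv-\infty$, then every other $E_i$ is polar, and $\kappa=0$ by Proposition~\ref{prop:cap}. Otherwise, the functions $y_j=v-v_j$ are nonnegative, and $y_iy_j=0$ for $i\ne j$. Put $y=\sum_jy_j$. Applying (a) to the functions $-y_j$ gives
\[
\Delta y=\sup_{i\ne j}\Delta(y_i+y_j)\le2\Delta v.
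\]
Let $\tilde y$ be a mollification of $y$, and let $w=(t-\tilde y)^+$. For a compactly supported smooth cutoff $0\le\chi\le1$, integration by parts gives
\[
\|\chi\nabla w\|_2^2=\iint\chi^2w\,\Delta\tilde y-2\iint\chi w\,\nabla\chi\cdot\nabla w\le4\pi t+2t\|\nabla\chi\|_2\|\chi\nabla w\|_2.
\]
In the plane we can let $\chi\to1$ with $\|\nabla\chi\|_2\to0$. Removing the mollification, we find that $\min(y,t)$ has Dirichlet integral at most $4\pi t$. Remark~\ref{rem:sobolev}, applied to $u_j=\min(y_j/t,1)$, now gives $\kappa\le2/t$. With $a_n=\log(1/\eps_n)$, we have proved
\begin{equation}\label{limsup}
\limsup_{n\to\infty}a_n/n\le2/\kappa.
\end{equation}

Conversely, let $(u_j)$ be admissible, and let $F$ consist of $\infty$ and the common zeros of the $u_j$. Then $f$ extends holomorphically to $\Ch\setminus F$. A single point does not affect capacity, so $\capa(E,F)$ is at most the energy of $(u_j)$. Thus (b) gives
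\[
\liminf_{n\to\infty}\frac{a_1+\dots+a_n}{n^2}\ge\frac1\kappa.
\]
The sequence $a_n$ is nondecreasing, which settles the case $\kappa=0$. If $\kappa>0$, fix $\theta\in(0,1)$ and bound the terms of index at most $\theta n$ by~\eqref{limsup}. We obtain
\[
(1-\theta)\liminf_{n\to\infty}\frac{a_n}n\ge\frac{1-\theta^2}\kappa.
\]
Dividing by $1-\theta$ and letting $\theta\uparrow1$ completes the proof.
\end{proof}

\end{document}
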